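\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\stir}[2]{\genfrac{\{}{\}}{0pt}{}{#1}{#2}}

\title{Composite values of the Bell numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An old problem asks how often the Bell number $B_n$, which counts the partitions of an $n$-element set, is prime. We prove unconditionally that $B_n$ is composite for almost all $n$, with $O(x/\log\log x)$ exceptions up to $x$. We also show that the small prime factors of $B_n$ obey an Erd\H{o}s--Kac law, and that $B_\ell$ is composite for almost all primes $\ell$. The same results hold for a wider class of sequences, which includes the complementary Bell numbers and the number of topologies on $n$ points. The main step is to prove that the residues of $B_n$ modulo distinct large primes are asymptotically uniform and independent.
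\end{abstract}

\maketitle

\section{Introduction}

Very little is known about the primes among the Bell numbers
$$1,\ 2,\ 5,\ 15,\ 52,\ 203,\ 877,\ \ldots,$$
whose $n$th term $B_n$ is the number of partitions of $\{1,\ldots,n\}$. Gardner~\cite{gardner} asked in 1978 whether there are infinitely many. The known ones have $n=2,3,7,13,42,55,2841$; see~\cite{oeis}. As $\log B_n\sim n\log n$, a naive probabilistic model suggests that only about $\log\log x$ indices $n\le x$ give a prime. The first step towards an upper bound would be to answer the following question.

\begin{question}\label{q}
Is $B_n$ composite for a set of positive integers $n$ of natural density $1$?
\end{question}

Questions of this kind for rapidly growing sequences go back to Hooley~\cite{hooley}, who answered the one for the Cullen numbers $n2^n+1$ and studied the one for $2^n-b$. J\"arviniemi and Ter\"av\"ainen~\cite{jt} treated $a^n-b$ under the generalized Riemann hypothesis together with a hypothesis of Brun--Titchmarsh type.

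The Bell numbers satisfy no linear recurrence with constant coefficients over $\Z$. Instead they satisfy a different one modulo each prime $p$, namely Touchard's congruence~\cite{touchard}
\begin{equation}\label{eq:touchard}
B_{n+p}\equiv B_{n+1}+B_n\pmod p.
\end{equation}
We answer Question~\ref{q} using essentially nothing else about $B_n$, so we work with the following class.

\begin{definition}\label{def:type}
For a prime $p$, let $\V_p$ be the space of functions $f:\Z\to\F_p$ with $f(n+p)=f(n+1)+f(n)$ for all $n$. An integer sequence $(u_n)_{n\ge1}$ is \emph{of Bell type} if, for every sufficiently large prime $p$ and every integer $b$, there are $w\in\F_p$ and a nonzero $f\in\V_p$ such that
$$u_n\equiv w+f(n)\pmod p\qquad\text{for all } n\ge 1 \text{ with } n\equiv b\pmod{p-1}.$$
\end{definition}

By~\eqref{eq:touchard}, the Bell numbers are of Bell type. All our results are unconditional.

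\begin{theorem}\label{thm:main}
Let $(u_n)$ be of Bell type. Then, for $x\ge 3$,
$$|\{n\le x:\ |u_n|\text{ is not composite}\}|\ll\frac{x}{\log\log x}.$$
In particular, Question~\ref{q} has a positive answer.
\end{theorem}

Terms with a bounded number of prime factors are also rare. Let $\omega(m)$ be the number of primes dividing $m$, and $\omega_z(m)$ the number of those that are at most $z$.

\begin{theorem}\label{thm:ek}
Let $(u_n)$ be of Bell type, let $z=(\log x)^{1/3}$, and choose a positive integer $n\le x$ uniformly at random. As $x\to\infty$,
$$\frac{\omega_z(u_n)-\log\log\log x}{\sqrt{\log\log\log x}}$$
converges in distribution to a standard Gaussian. In particular, for every $\varepsilon>0$ we have $\omega(u_n)\ge(1-\varepsilon)\log\log\log n$ for almost all $n$.
\end{theorem}

The exceptional set in Theorem~\ref{thm:main} could still contain every prime index. A variant of the proof excludes this.

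\begin{theorem}\label{thm:primes}
Let $(u_n)$ be of Bell type. Then $|u_\ell|$ is composite for all primes $\ell$ outside a set of relative density $0$.
\end{theorem}

\begin{remark}
The bound in Theorem~\ref{thm:main} is what one expects from sieving with the primes up to a power of $\log x$. We stop there because we average over complete periods. Our results do not decide whether there are infinitely many prime Bell numbers.
\end{remark}

\subsection{Sequences of Bell type}

Many counting sequences satisfy Definition~\ref{def:type}. We write $\stir nk$ for the Stirling numbers of the second kind.

\begin{proposition}\label{prop:examples}
Let $(a_k)_{k\ge1}$ be integers, not all zero. Suppose that, for every large prime $p$, we have $a_{k+p-1}\equiv a_k\pmod p$ for all $k\ge1$. Then $u_n=\sum_{k=1}^n\stir nk a_k$ is of Bell type.
\end{proposition}

\begin{corollary}\label{cor:examples}
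Theorems~\ref{thm:main}, \ref{thm:ek} and~\ref{thm:primes} apply to:
\begin{itemize}
\item[(i)] the values $T_n(c)$ of the Touchard polynomials $T_n(X)=\sum_k\stir nkX^k$ at any integer $c\ne0$, including the complementary Bell numbers $T_n(-1)$;
\item[(ii)] the number of topologies on $\{1,\ldots,n\}$;
\item[(iii)] any of these sequences plus a fixed integer.
\end{itemize}
\end{corollary}

\subsection{Earlier work}

By~\eqref{eq:touchard}, the Bell numbers are periodic modulo $p$. For instance, $B_n$ is even exactly when $n\equiv2\pmod3$. Such congruences show that a positive proportion of the Bell numbers are composite. We are not aware of an earlier upper bound for the number of prime Bell numbers that goes beyond this.

The least period modulo $p$ divides $(p^p-1)/(p-1)$, and is conjectured to equal it; see~\cite{williams,mnw}. Lunnon, Pleasants and Stephens~\cite{lps} and Car, Gallardo, Rahavandrainy and Vaserstein~\cite{cgrv} gave lower bounds for it that are exponential in $p$. Layman~\cite{layman} studied the longest runs of zeros of $B_n$ modulo $p$, and Shparlinski~\cite{shp} studied the values taken by this sequence.

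\subsection{Connection with exponential sums over small subgroups}

Behind our theorems is an estimate for exponential sums, Corollary~\ref{cor:sum}. It has the following consequence.

\begin{theorem}\label{thm:equi}
Let $(u_n)$ be of Bell type. The following hold uniformly in $c\in\Z$.
\begin{itemize}
\item[(i)] For a prime $p$, the density of $\{n:u_n\equiv c\pmod p\}$ is $1/p+O(\exp(-p^{1/3}))$.
\item[(ii)] Fix $s,C\ge1$, and let $y$ be large in terms of $s$ and $(u_n)$. If $d$ is a product of at most $s$ distinct primes, all at least $y$, then the density of $\{n:u_n\equiv c\pmod d\}$ is $(1+O_{s,C}(y^{-C}))/d$.
\end{itemize}
\end{theorem}

For the Bell numbers, (i) concerns Gauss sums over the subgroup of $\F_{p^p}^\times$ generated by a root of $t^p-t-1$. The classical bound for such sums requires a subgroup of order greater than $p^{p/2}$. The sum-product bound of Bourgain and Chang~\cite{bc} requires order at least $p^{\varepsilon p}$ for a fixed $\varepsilon>0$. The period bounds cited above reach neither threshold, so we use the special form of the polynomial instead.

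\section{Notation and preliminary lemmas}\label{sec:notation}

The letters $p,q,\ell$ denote primes, and $e(\alpha)=e^{2\pi i\alpha}$. In statements about a sequence $(u_n)$, implied constants may depend on it. We let $p_0\ge3$ be a large constant depending on $(u_n)$, such that Definition~\ref{def:type} applies to all $p\ge p_0$.

If $F$ has period $N$, then $\E_nF(n)$ is its mean over the residue classes modulo $N$, and $\E^*_nF(n)$ is its mean over the reduced classes. By the prime number theorem in progressions, the latter is the limiting mean of $F$ over the primes. Thus neither mean depends on the choice of $N$. We write $\E_{a\in A}$ for the mean over a finite set $A$.

We use the Bonferroni inequalities in the following form, valid for integers $\nu,b\ge0$:
\begin{equation}\label{eq:bonf}
0\le(-1)^b\Big(\sum_{i=0}^b(-1)^i\binom\nu i-1_{\nu=0}\Big)\le\binom{\nu}{b+1}.
\end{equation}

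The Artin--Schreier polynomial $t^p-t-1$ is irreducible over $\F_p$. Let $\theta_p$ be a root, and let $K_p=\F_p(\theta_p)$, a field of order $p^p$. By induction,
\begin{equation}\label{eq:frob}
\theta_p^{\,p^j}=\theta_p+j\qquad(j\ge0).
\end{equation}
Call a polynomial in $\F_p[t]$ \emph{split} if it is a possibly empty product of factors $t+j$ with $j\in\F_p$. By~\eqref{eq:frob}, the group $H_p=\langle\theta_p\rangle\subset K_p^\times$ contains $g(\theta_p)$ for every split $g$. Taking $g$ squarefree of degree less than $p$ gives the familiar bound $|H_p|\ge2^p-1$.

We make $\V_p$ a vector space over $K_p$ by setting $(\theta_pf)(n)=f(n+1)$. In particular, $\xi f\ne0$ whenever $\xi\in K_p$ and $f\in\V_p$ are both nonzero. Every $f\in\V_p$ has period $p^p-1$. This is a multiple of $p-1$, so a sequence of Bell type has period $p^p-1$ modulo each $p\ge p_0$. By Chebyshev's bound, its residues modulo all the primes in $[p_0,z]$ have the common period
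\begin{equation}\label{eq:period}
\prod_{p\le z}(p^p-1)\le\exp(2z^2).
\end{equation}

Finally, we need a form of the Wronskian inequality of Voloch~\cite{voloch1} and Brownawell and Masser~\cite{bm}. We include the proof, since we work in positive characteristic. Let $v_\zeta$ denote the order of vanishing at $\zeta$.

\begin{lemma}\label{lem:wronskian}
Let $F_1,\ldots,F_m\in\F_q[t]$ be split polynomials of degree less than $q$, with all their roots in $R\subset\F_q$. Suppose that they are linearly dependent over $\F_q$, but that no proper subfamily is. Then, for all $i,j$ and all $\zeta\in R$,
$$|v_\zeta(F_i)-v_\zeta(F_j)|\le|R|\binom{m-1}{2}.$$
\end{lemma}

\begin{proof}
Any $m-1$ of the polynomials form a basis of the same space. Hence they all have the same Wronskian $W$, up to a nonzero scalar. The space also has a basis of monic polynomials with distinct degrees $n_1,\ldots,n_{m-1}<q$. In the Wronskian of that basis, the coefficient of $t^{\sum n_i-\binom{m-1}2}$ is $\prod_{i<j}(n_j-n_i)\ne0$. Thus $W\ne0$.

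Put $\mu_\zeta=\min_jv_\zeta(F_j)$. Omitting a polynomial that attains this minimum, we see that
$$v_\zeta(W)\ge\sum_{j=1}^mv_\zeta(F_j)-\mu_\zeta-\binom{m-1}2.$$
Omitting $F_i$ instead gives $\deg W\le\sum_j\deg F_j-\deg F_i$. We sum the first inequality over $\zeta\in R$ and compare it with the second. This gives
$$\sum_{\zeta\in R}(v_\zeta(F_i)-\mu_\zeta)\le|R|\binom{m-1}2$$
for every $i$. All the summands are nonnegative, so the lemma follows.
\end{proof}

\section{Overview of the argument}

Let $\mathcal Z_p=\{n:p\mid B_n\}$. We want these periodic sets to cover almost all integers. We follow the scheme used by Hooley~\cite{hooley} and by J\"arviniemi and Ter\"av\"ainen~\cite{jt}, in which such a covering is deduced from approximate independence by a sieve or by a moment computation.

It is easy to see that $\mathcal Z_p$ is large enough. By~\eqref{eq:frob},
$$B_{n+p^j}\equiv B_{n+1}+jB_n\pmod p.$$
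If $n\notin\mathcal Z_p$, then $n+p^j\in\mathcal Z_p$ for some $0\le j<p$. Hence $\mathcal Z_p$ has density at least $1/(p+1)$, and the sum of the densities diverges. Divergence alone is not sufficient, however: by a theorem of Erd\H{o}s and Wagstaff~\cite{ew}, the density of $\bigcup_{p>y}(p-1)\Z$ tends to $0$ as $y\to\infty$. Nor can we appeal to the Chinese remainder theorem, because we have no useful bound for the greatest common divisor of two periods. We prove independence in three steps.

\begin{itemize}
\item[(i)] In Section~\ref{sec:one} we bound exponential sums modulo one prime. Split polynomials make up a proportion at least $1/r!$ of the monic polynomials of degree $r$. This reduces the problem to showing that runs of $r$ zeros have density much smaller than $1/r!$.
\item[(ii)] In Section~\ref{sec:shifts} we construct, for $p<q$, a large set $A$ such that the powers $\theta_p^a$ with $a\in A$ lie in a small subspace, while the powers $\theta_q^a$ satisfy no short linear relation. By~\eqref{eq:frob}, this is a matter of comparing digits in the bases $p$ and $q$.
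\item[(iii)] In Section~\ref{sec:many} we average over shifts by $A$ and take a high moment, as in Burgess's method~\cite{burgess}. This removes $p$ from the modulus while preserving the oscillation modulo $q$. After repeating the step, only the largest prime is left, and (i) applies.
\end{itemize}

The loss in (iii) depends on $\log p/\log q$, and is small enough for the Brun--Hooley sieve to be applied in Section~\ref{sec:sieve}.

\section{Equidistribution modulo one prime}\label{sec:one}

In this section we write $\theta=\theta_p$ and $H=H_p$. Let $Z_r$ be the maximum, over nonzero $f\in\V_p$, of the density of integers $n$ with
\begin{equation}\label{eq:run}
f(n)=f(n+1)=\cdots=f(n+r-1)=0.
\end{equation}
We first prove a crude bound for $Z_r$, and then improve it.

\begin{lemma}\label{lem:crude}
For all $r\ge1$ we have $Z_r\le2^{-r}$.
\end{lemma}

\begin{proof}
Write each element of $K_p$ as $F(\theta)$ with $\deg F<p$, and let $\kappa(F(\theta))$ be the coefficient of $t^{p-1}$ in $F$. The map sending $\xi$ to the function $n\mapsto\kappa(\xi\theta^n)$ is an injective linear map from $K_p$ to $\V_p$. Both spaces have dimension $p$ over $\F_p$. Hence any nonzero $f\in\V_p$ has the form $f(n)=\kappa(\xi\theta^n)$ with $\xi\ne0$.

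If $\xi\theta^n=F(\theta)$ with $\deg F<p$, then the least $i\ge0$ with $f(n+i)\ne0$ is $p-1-\deg F$. So the density of~\eqref{eq:run} is the proportion of elements of $\xi H$ with $\deg F\le p-1-r$.

Factor $F=F_0g$, where $g$ is split and $F_0$ has no root in $\F_p$. This factorization is unique, and we partition $\xi H$ according to $F_0$. Put $D=p-1-\deg F_0$. Since $g(\theta)\in H$ for every split $g$, a nonempty part consists of the elements $F_0(\theta)g(\theta)$ for \emph{all} split $g$ of degree at most $D$. There are $\binom{p+D}{p}$ of these. The proportion with $\deg g\le D-r$ is zero if $r>D$. Otherwise it is
$$\binom{p+D-r}{p}\Big/\binom{p+D}{p}=\prod_{i=0}^{r-1}\frac{D-i}{p+D-i}\le2^{-r},$$
because $D<p$.
\end{proof}

Let $P_m$ be the space of polynomials in $\F_p[t]$ of degree at most $m$.

\begin{lemma}\label{lem:subspace}
Let $W$ be an $r$-dimensional space of linear functionals on $P_m$, and let $j_1,\ldots,j_m$ be independent uniform elements of $\F_p$. The probability that $W$ annihilates $(t+j_1)\cdots(t+j_m)$ is at most $(m)_r/p^r$, where $(m)_r=m(m-1)\cdots(m-r+1)$.
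\end{lemma}

\begin{proof}
We use induction on $m$. The cases $r=0$ and $r=m+1$ are trivial, and they cover $m=0$. Let $1\le r\le m$.

For $j\in\F_p$, let $W_j$ consist of the functionals $g\mapsto\lambda((t+j)g)$ on $P_{m-1}$, with $\lambda\in W$. Its dimension is $r-1$ if $W$ contains evaluation at $-j$, and $r$ otherwise. Evaluations at $r+1$ distinct points are linearly independent on $P_m$, so the first case occurs for at most $r$ values of $j$. Conditioning on $j_m$, we bound the probability by
\[
\frac{(m-1)_r}{p^r}+\frac rp\cdot\frac{(m-1)_{r-1}}{p^{r-1}}=\frac{(m)_r}{p^r}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:runs}
For $1\le r\le p$ and $m\ge1$ we have $Z_r\le(m/p)^r+p^r2^{-m}$.
\end{lemma}

\begin{proof}
Let $f\in\V_p$ be nonzero, and define functionals on $P_m$ by $\lambda_n(g)=(g(\theta)f)(n)$. If $g$ is split, then $g(\theta)f$ is a translate of $f$. Hence the density of~\eqref{eq:run} equals the probability that
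$$\lambda_n(g)=\cdots=\lambda_{n+r-1}(g)=0,$$
where $n$ is uniform over a period and $g$ is an independent random product as in Lemma~\ref{lem:subspace}. By that lemma, the $n$ for which these $r$ functionals are linearly independent contribute at most $(m/p)^r$.

For any other $n$ there is a nontrivial relation $\sum_{i<r}c_i\lambda_{n+i}=0$. Put $\xi=\sum_{i<r}c_i\theta^i$, which is nonzero. Testing the relation on $1,t,\ldots,t^{m-1}$ shows that $\xi f$ vanishes at $n,\ldots,n+m-1$. There are fewer than $p^r$ choices of $\xi$. By Lemma~\ref{lem:crude}, these $n$ have density at most $p^r2^{-m}$.
\end{proof}

\begin{proposition}\label{prop:one}
If $p$ is sufficiently large, $f\in\V_p$ is nonzero and $\alpha\in\Q$, then
$$\Big|\E_n\,e\Big(\alpha n+\frac{f(n)}p\Big)\Big|\le\exp(-2p^{1/3}).$$
\end{proposition}

\begin{proof}
For $\xi\in K_p$ put $S(\xi)=\E_n\,e(\alpha n+(\xi f)(n)/p)$. Translating $n$ shows that $|S(\xi)|=|S(1)|$ for $\xi\in H$. Let $r=\lfloor p^{1/3}\rfloor$, and let $\mathcal G$ be the set of monic polynomials of degree $r$. It contains $\binom{p+r-1}{r}\ge p^r/r!$ split polynomials. Therefore, with $f_h=(\theta^h-1)f$,
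$$|S(1)|^2\le r!\,\E_{g\in\mathcal G}|S(g(\theta))|^2=r!\,\E_h\,e(\alpha h)\,\E_n\E_{g\in\mathcal G}\,e\Big(\frac{(g(\theta)f_h)(n)}p\Big).$$
The mean over $g$ vanishes unless $f_h(n)=\cdots=f_h(n+r-1)=0$. Also, $f_h\ne0$ unless $|H|$ divides $h$. Thus
$$|S(1)|^2\le r!\,(Z_r+|H|^{-1}).$$
Take $m=\lceil3r\log p\rceil$ in Lemma~\ref{lem:runs}. Then $p^r2^{-m}\le p^{-r}$, so $Z_r\le2(m/p)^r$. For large $p$ we also have $|H|^{-1}\le2^{1-p}\le(m/p)^r$. Hence
\[
|S(1)|^2\le3\Big(\frac{rm}{p}\Big)^r\le3\big(4p^{-1/3}\log p\big)^r\le\exp(-4p^{1/3}).\qedhere
\]
\end{proof}

\section{Shifts that separate two primes}\label{sec:shifts}

The next lemma holds for every pair of odd primes with $q$ large, however close together they are. Inequalities of $abc$ type were applied to groups such as $H_q$ by Voloch~\cite{voloch2}, in order to bound their size. Here we use one to obtain linear independence.

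\begin{lemma}\label{lem:shifts}
Let $p<q$ be odd primes, and put $\delta=\log p/\log q$. Let $J$ be an integer, larger than a suitable absolute constant, with $J\le q^{1/100}$. There is a finite set $A$ of nonnegative integers such that:
\begin{itemize}
\item[(i)] $|A|\ge(J/16)^J$;
\item[(ii)] the $\F_p$-span of $\{\theta_p^a:a\in A\}$ has at most $\exp(2J^{1+12\delta}\log q)$ elements;
\item[(iii)] for any $m\le J^{14}$ distinct $a_1,\ldots,a_m\in A$, the elements $\theta_q^{a_1},\ldots,\theta_q^{a_m}$ are linearly independent over $\F_q$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $M=J^{29}$, so that $2M^3<q$ and $M<2^J$. Call a rational number \emph{small} if it is a quotient of two nonzero integers of absolute value at most $M$.

\emph{Step 1: a multiplier.} We claim that there is $1\le u\le J$ such that $p^u$ is not congruent modulo $q$ to a small rational. Suppose instead that $p^u\equiv\rho_u$ with $\rho_u$ small for all these $u$. Then $\rho_{u+1}\equiv\rho_u\rho_1\pmod q$ for $u<J$. On clearing denominators and using $2M^3<q$, we see that this congruence is an equality. Thus $\rho_1^J=\rho_J$ is small. As $2^J>M$, this forces $\rho_1=\pm1$. But $3\le p\le q-2$, so $p\not\equiv\pm1\pmod q$. This proves the claim, and we fix such a $u$.

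\emph{Step 2: small digits in base $p$.} Let $I=\lfloor J/\delta\rfloor\ge J/(2\delta)$ and $L=\lceil J^{12\delta}\rceil$. We have $L\le p$, since $J^{12\delta}\le q^\delta=p$. Define
$$A_0=\Big\{\sum_{j=0}^{I-1}c_jp^j:\ c_j\in\{0,\ldots,L-1\}\Big\}.$$
Then $|A_0|=L^I\ge J^{6J}$. As $p^I\le q^J$, both $A_0$ and $p^uA_0$ lie in $[0,q^{2J})$.

If $a$ belongs to either set, then by~\eqref{eq:frob} the element $\theta_p^a$ is a polynomial in $\theta_p$ of degree less than $IL$. These polynomials form a space with at most $p^{IL}\le q^{JL}$ elements, and $L\le2J^{12\delta}$. So every subset of $A_0\cup p^uA_0$ satisfies (ii).

\emph{Step 3: separated digits in base $q$.} For $0\le a<q^{2J}$, write
$$a=\sum_{i=0}^{2J-1}D_i(a)q^i,\qquad 0\le D_i(a)<q,$$
and put $C(a)=(\lfloor D_i(a)/M\rfloor)_{0\le i<2J}$.

We claim that $a\mapsto(C(a),C(p^ua))$ is injective on $A_0$. Let $a\ne a'$, and write $a-a'=q^vn$ with $q\nmid n$. The lowest digit in which $a$ and $a'$ differ has index $v$, and $n\equiv D_v(a)-D_v(a')\pmod q$. So if $C(a)=C(a')$, then $n$ is congruent to a nonzero integer of absolute value less than $M$. If also $C(p^ua)=C(p^ua')$, the same is true of $p^un$. Then $p^u$ is congruent to a small rational, contrary to Step 1.

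It follows that $C$ takes at least $J^{3J}$ values on one of the sets $A_0$ and $p^uA_0$. Choose a subset $A_1$ of that set, of size $J^{3J}$, on which $C$ is injective. Classify $a\in A_1$ by the parities of the $2J$ coordinates of $C(a)$, and by the $2J$ integers $\lfloor2JD_i(a)/q\rfloor\in[0,2J)$. There are at most $(4J)^{2J}$ classes. Let $A$ be a largest one. It satisfies (i), and any two distinct $a,a'\in A$ satisfy
\begin{equation}\label{eq:sep}
M<\max_{0\le i<2J}|D_i(a)-D_i(a')|<\frac q{2J}.
\end{equation}
Here the lower bound holds because $C(a)$ and $C(a')$ differ by at least $2$ in some coordinate.

\emph{Step 4: linear independence.} Let $\mu_i=\min_{a\in A}D_i(a)$, and define
$$F_a(t)=\prod_{i=0}^{2J-1}(t+i)^{D_i(a)-\mu_i}\in\F_q[t]\qquad(a\in A).$$
By~\eqref{eq:sep}, we have $\deg F_a<q$. By~\eqref{eq:frob}, we have $\theta_q^a=\gamma F_a(\theta_q)$, where $\gamma\ne0$ does not depend on $a$. Since $\theta_q$ has degree $q$ over $\F_q$, any linear relation among the $\theta_q^a$ also holds among the polynomials $F_a$.

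If (iii) fails, there is therefore a minimal dependent family of $m$ polynomials $F_a$, with $2\le m\le J^{14}$. Apply Lemma~\ref{lem:wronskian} at the $2J$ distinct points $-i\in\F_q$. Any two members $F_a,F_{a'}$ of the family satisfy
$$|D_i(a)-D_i(a')|\le2J\binom{m-1}2\le J^{29}=M$$
for all $i$. This contradicts~\eqref{eq:sep}.
\end{proof}

\section{Independence of different primes}\label{sec:many}

Let $d>1$ be odd and squarefree, with largest prime factor $q$. Define
$$\Delta(d)=\sup\Big|\E_n\,e\Big(\alpha n+\sum_{\ell\mid d}\frac{f_\ell(n)}\ell\Big)\Big|,$$
where the supremum is over all $\alpha\in\Q$ and all $f_\ell\in\V_\ell$ with $f_q\ne0$. The other functions $f_\ell$ are allowed to be zero.

\subsection{Removing one prime}

\begin{lemma}\label{lem:remove}
Suppose that $q$ is sufficiently large. Let $p<q$ divide $d$, put $\delta=\log p/\log q$, and let $J$ be an integer with $\log q\le J\le q^{1/100}$. Then
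$$\Delta(d/p)\le\exp(-12J^{1+12\delta}\log q)\quad\Longrightarrow\quad\Delta(d)\le e^{-J}.$$
\end{lemma}

\begin{proof}
Take $A$ from Lemma~\ref{lem:shifts}, and let $U$ be the span in part (ii) of that lemma. Put $k=\lceil2J^{12\delta}\log q\rceil$. Then $k\le3J^{12\delta}\log q\le3J^{13}$. As $J$ is large, we have
\begin{equation}\label{eq:params}
2k\le J^{14}<q,\qquad |U|\le e^{kJ},\qquad \frac{k}{|A|}\le e^{-4J},\qquad\Delta(d/p)\le e^{-4kJ}.
\end{equation}

Let $S$ be one of the means in the definition of $\Delta(d)$, and put $G(n)=e(\sum_{\ell\mid d/p}f_\ell(n)/\ell)$. Replace $n$ by $n+a$, average over $a\in A$, and apply H\"older's inequality. This gives
$$|S|^{2k}\le\E_n\Big|\E_{a\in A}\,e\Big(\alpha a+\frac{f_p(n+a)}p\Big)G(n+a)\Big|^{2k}.$$
For each $n$ we have $f_p(n+a)=\lambda(\theta_p^a)$, where $\lambda$ is the $\F_p$-linear functional $\xi\mapsto(\xi f_p)(n)$ on $U$. By positivity, we may sum over all $|U|$ functionals on $U$:
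$$|S|^{2k}\le\sum_{\lambda}\E_n\Big|\E_{a\in A}\,e\Big(\alpha a+\frac{\lambda(\theta_p^a)}p\Big)G(n+a)\Big|^{2k}.$$
The coefficient of $G(n+a)$ no longer depends on $n$. Expanding the power, we obtain
$$|S|^{2k}\le|U|\,\E_{a_1,\ldots,a_{2k}\in A}\Big|\E_n\,e\Big(\sum_{\ell\mid d/p}\frac{(\xi_\ell f_\ell)(n)}\ell\Big)\Big|,\qquad \xi_\ell=\sum_{i=1}^k\big(\theta_\ell^{a_i}-\theta_\ell^{a_{k+i}}\big).$$

If $\xi_q\ne0$, the inner mean has absolute value at most $\Delta(d/p)$. If $\xi_q=0$, then Lemma~\ref{lem:shifts}(iii) and $k<q$ show that $(a_{k+1},\ldots,a_{2k})$ is a permutation of $(a_1,\ldots,a_k)$. The proportion of such tuples is at most $(k/|A|)^k$. By~\eqref{eq:params},
\[
|S|^{2k}\le e^{kJ}\cdot2e^{-4kJ}\le e^{-2kJ}.\qedhere
\]
\end{proof}

\subsection{Iterating the estimate}

Call an odd squarefree integer $d>1$, with largest prime factor $q$, \emph{admissible} if
$$\frac{\log d}{\log q}\le\frac{\log\log q}{30}\qquad\text{and}\qquad\omega(d)\le(\log q)^{1/3}.$$

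\begin{proposition}\label{prop:many}
If $d$ is admissible and $q$ is sufficiently large, then $\Delta(d)\le\exp(-2e^{\sqrt{\log q}})$.
\end{proposition}

\begin{proof}
Write $d=qp_1\cdots p_s$ and $\delta_i=\log p_i/\log q$. Define an increasing sequence of integers by
$$J_0=\lceil2e^{\sqrt{\log q}}\rceil,\qquad J_i=\lceil12J_{i-1}^{1+12\delta_i}\log q\rceil\quad(1\le i\le s).$$
Then $\log J_i\le(1+12\delta_i)\log J_{i-1}+2\log\log q$. By admissibility,
$$\log J_s\le\exp\Big(12\sum_{i=1}^s\delta_i\Big)(\log J_0+2s\log\log q)\le(\log q)^{2/5}\cdot2\sqrt{\log q}\le\frac{\log q}{100}.$$
So every $J_i$ lies in $[\log q,q^{1/100}]$. Proposition~\ref{prop:one} gives $\Delta(q)\le e^{-J_s}$. Applying Lemma~\ref{lem:remove} for $i=s,s-1,\ldots,1$ in turn gives $\Delta(qp_i\cdots p_s)\le e^{-J_{i-1}}$. Hence $\Delta(d)\le e^{-J_0}$.
\end{proof}

\begin{corollary}\label{cor:sum}
Let $(u_n)$ be of Bell type. Let $d$ be admissible, with largest prime factor $q$ and no prime factor less than $p_0$. If $(h,d)=1$ and $\alpha\in\Q$, then
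$$\Big|\E_n\,e\Big(\alpha n+\frac{hu_n}d\Big)\Big|\le\exp\big(-e^{\sqrt{\log q}}\big).$$
\end{corollary}

\begin{proof}
Write $h/d\equiv\sum_{p\mid d}h_p/p\pmod1$, where $p\nmid h_p$. Let $Q=\prod_{p\mid d}(p-1)$. On a fixed class $n\equiv b\pmod Q$, Definition~\ref{def:type} expresses $e(hu_n/d)$ as a constant of modulus one times $e(\sum_{p\mid d}h_pf_p(n)/p)$, with each $f_p\in\V_p$ nonzero. The indicator of this class is $Q^{-1}\sum_{j=1}^{Q}e(j(n-b)/Q)$. So the class contributes at most $\Delta(d)$ in absolute value, and
\begin{equation}\label{eq:transfer}
\Big|\E_n\,e\Big(\alpha n+\frac{hu_n}d\Big)\Big|\le Q\Delta(d)\le d\,\Delta(d).
\end{equation}
Since $d\le\exp((\log q)^2)$ and $q\ge p_0$ is large, Proposition~\ref{prop:many} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:equi}]
We use the identity
\begin{equation}\label{eq:fourier}
1_{u_n\equiv c\ (\mathrm{mod}\ d)}=\frac1d\sum_{h=0}^{d-1}e\Big(\frac{h(u_n-c)}d\Big).
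\end{equation}
Part (i) follows from this, \eqref{eq:transfer} and Proposition~\ref{prop:one}.

For (ii), group the terms with $h\ne0$ by the reduced denominator $d'$ of $h/d$. There are fewer than $2^s$ choices of $d'$, and each is admissible when $y$ is large. If $d'$ has largest prime factor $q$, it arises from at most $q^s$ terms. The relative error is therefore at most
\[
2^s\sup_{q\ge y}q^s\exp\big(-e^{\sqrt{\log q}}\big)\ll_{s,C}y^{-C}.\qedhere
\]
\end{proof}

\section{Applying the sieve}\label{sec:sieve}

We use the Brun--Hooley sieve; see Ford and Halberstam~\cite{fh}. It suits Corollary~\ref{cor:sum} because its moduli have few prime factors of each size. We treat both means at once, for later use.

\begin{proposition}\label{prop:sieve}
Let $(u_n)$ be of Bell type, and let $\M$ be either $\E_n$ or $\E_n^*$. Suppose that
\begin{equation}\label{eq:input}
|\M\,e(hu_n/d)|\le\exp(-(\log q)^2)
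\end{equation}
whenever $d$, $q$ and $h$ are as in Corollary~\ref{cor:sum}. Then, for all large $z$, the $n$ for which $|u_n|$ is not composite lie in a periodic set $\mathcal N_z$, of period at most $\exp(2z^2)$, with $\M1_{\mathcal N_z}\ll1/\log z$.
\end{proposition}

\begin{proof}
Let $i_0$ be a large constant with $2^{i_0}\ge\log p_0$. For $i\ge i_0$ put
$$\mathcal P_i=\{p:2^i\le\log p<2^{i+1}\},\qquad b_i=2\lfloor\sqrt i\rfloor.$$
Let $\mathcal D_i$ be the set of products of at most $b_i$ distinct primes from $\mathcal P_i$, including $1$. Define
$$\Lambda_i(n)=\sum_{d\in\mathcal D_i}\mu(d)1_{d\mid u_n},\qquad m_i=\sum_{d\in\mathcal D_i}\frac{\mu(d)}d,\qquad W_j=\M\prod_{i=i_0}^j\Lambda_i(n),$$
with $W_{i_0-1}=1$. As $b_i$ is even, \eqref{eq:bonf} shows that $\Lambda_i(n)\ge0$. Moreover, $\Lambda_i(n)=1$ if no prime in $\mathcal P_i$ divides $u_n$. We claim that
\begin{equation}\label{eq:W}
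W_j\ll2^{-j}.
\end{equation}

Expanding the product in $W_j$ gives moduli $d=d_{i_0}\cdots d_j$ with $d_i\in\mathcal D_i$. They satisfy $\log d\le b_j2^{j+2}$ and $\omega(d)\le jb_j$. For large $i_0$ we have
$$4b_j\le\frac{j\log2}{30},\qquad jb_j\le2^{j/3}.$$
Hence every divisor of $d$ that has a prime factor in $\mathcal P_j$ is admissible.

Now apply~\eqref{eq:fourier} with $c=0$, and put $d'=d/d_j$. The terms with $d_j\mid h$ add up to $1_{d'\mid u_n}/d_j$. In every other term, the reduced denominator of $h/d$ has a prime factor in $\mathcal P_j$. So~\eqref{eq:input} gives
$$\Big|\M1_{d\mid u_n}-\frac1{d_j}\M1_{d'\mid u_n}\Big|\le\exp(-4^j).$$
There are at most $\exp(b_j2^{j+2})$ moduli $d$. Summing over them with the weights $\mu(d)$, we get
\begin{equation}\label{eq:rec}
|W_j-m_jW_{j-1}|\le\exp(b_j2^{j+2}-4^j)\le4^{-j}.
\end{equation}

By Mertens' theorems, $\sum_{p\in\mathcal P_j}1/p\le1$ and $\prod_{p\in\mathcal P_j}(1-1/p)=\frac12+O(2^{-j})$. Apply~\eqref{eq:bonf} to the number of successes among independent trials with probabilities $1/p$, $p\in\mathcal P_j$, and take expectations. This gives
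$$0\le m_j\le\frac12+O(2^{-j})+\frac1{(b_j+1)!}.$$
Thus $2m_j\le1+\eta_j$, where $\eta_j\ge0$ and $\sum_j\eta_j<\infty$. By~\eqref{eq:rec},
$$2^jW_j\le(1+\eta_j)2^{j-1}W_{j-1}+2^{-j},$$
and~\eqref{eq:W} follows by iteration.

Let $\mathcal N_z'$ be the set of $n$ for which no prime in $[p_0,z]$ divides $u_n$. Taking the largest $j$ with $2^{j+1}\le\log z$, we get $\M1_{\mathcal N_z'}\le W_j\ll1/\log z$.

It remains to deal with small values of $u_n$. Let $d$ be a product of two distinct primes in $(z/2,z]$. Let $\mathcal N_z''$ be the set of $n$ for which $u_n$ is congruent modulo $d$ to an integer in $[-z,z]$. By~\eqref{eq:fourier} and~\eqref{eq:input},
$$\M1_{\mathcal N_z''}\le(2z+1)\Big(\frac1d+\exp\big(-(\log(z/2))^2\big)\Big)\ll\frac1z.$$
Put $\mathcal N_z=\mathcal N_z'\cup\mathcal N_z''$. Its period is bounded by~\eqref{eq:period}. If $n\notin\mathcal N_z$, then $|u_n|>z$ and $u_n$ has a prime factor at most $z$, so $|u_n|$ is composite.
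\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Corollary~\ref{cor:sum} gives~\eqref{eq:input} for $\M=\E_n$. Take $z=(\log x)^{1/3}$ with $x$ large. Then $\mathcal N_z$ has period at most $\sqrt x$, so
\[
|\mathcal N_z\cap[1,x]|\ll\frac x{\log z}+\sqrt x\ll\frac x{\log\log x}.\qedhere
\]
\end{proof}

\section{Almost prime values}

Theorem~\ref{thm:ek} follows from Theorem~\ref{thm:equi} by the comparison of moments in Billingsley's proof of the Erd\H{o}s--Kac theorem~\cite{billingsley}.

\begin{proof}[Proof of Theorem~\ref{thm:ek}]
Put $L=\log\log z=\log\log\log x+O(1)$ and $y=L^{1/4}$, and let
$$X(n)=\sum_{y\le p\le z}1_{p\mid u_n}.$$
This differs from $\omega_z(u_n)$ by at most $y=o(\sqrt L)$. By~\eqref{eq:period}, the distribution of $X$ on $[1,x]$ is within $O(x^{-1/2})$ in total variation of its distribution over a period. It therefore suffices to show that $(X-L)/\sqrt L$ is asymptotically standard Gaussian over a period.

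Let $Y$ be a sum of independent Bernoulli variables with means $1/p$, for $y\le p\le z$. Its mean and variance are both $L+o(\sqrt L)$. The moments of $(Y-L)/\sqrt L$ tend to those of a standard Gaussian, since each cumulant of $Y$ is $O(L)$.

Fix $s\ge1$ and expand $X^s$ and $Y^s$. Corresponding terms have means $\E_n1_{d\mid u_n}$ and $1/d$, where $d$ is a product of at most $s$ distinct primes, all at least $y$. Theorem~\ref{thm:equi}(ii) gives
$$\E_nX(n)^s=(1+O_{s,C}(y^{-C}))\,\E Y^s$$
for every $C$. Since $\E Y^s\ll_sL^s$ and $y=L^{1/4}$, the two moments differ by $O_{s,C}(L^{-C})$ for every $C$. By the binomial theorem, each moment of $(X-L)/\sqrt L$ differs by $o(1)$ from that of $(Y-L)/\sqrt L$. The Gaussian is determined by its moments, so the theorem follows.
\end{proof}

\section{The case of prime indices}

Here we use the linear phase in Corollary~\ref{cor:sum} to restrict $n$ to reduced residue classes.

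\begin{proof}[Proof of Theorem~\ref{thm:primes}]
We verify~\eqref{eq:input} for $\M=\E_n^*$. The function $F(n)=e(hu_n/d)$ has period $N=\prod_{p\mid d}(p^p-1)$. Since $\log N\le q\log d\le q(\log q)^2$, we have $\omega(N)\le q^2$. Comparing the prime factors of $N$ with the integers $2,3,\ldots,q^2+1$ gives
$$\sigma:=\sum_{\ell\mid N}\frac1\ell\le3\log q,\qquad\frac N{\phi(N)}\le q^2+1.$$

Let $w=\lceil(\log q)^3\rceil$. By~\eqref{eq:bonf},
$$\E_n\Big|1_{(n,N)=1}-\sum_{\substack{m\mid N\\ \omega(m)<w}}\mu(m)1_{m\mid n}\Big|\le\frac{\sigma^w}{w!}\le\Big(\frac{e\sigma}w\Big)^w\le e^{-w}.$$
The sum involves at most $(q^2+1)^w$ squarefree $m$. Each function $1_{m\mid n}$ is an average of linear phases, so Corollary~\ref{cor:sum} gives $|\E_n1_{m\mid n}F(n)|\le\exp(-e^{\sqrt{\log q}})$. Therefore
\begin{align*}
|\E_n^*F(n)|&=\frac N{\phi(N)}\big|\E_n1_{(n,N)=1}F(n)\big|\\
&\le(q^2+1)\Big((q^2+1)^w\exp\big(-e^{\sqrt{\log q}}\big)+e^{-w}\Big)\le\exp(-(\log q)^2),
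\end{align*}
provided that $p_0$ is large enough.

Proposition~\ref{prop:sieve} now applies. For each fixed large $z$, the primes $\ell$ for which $|u_\ell|$ is not composite have upper relative density at most $\E_n^*1_{\mathcal N_z}\ll1/\log z$. We conclude by letting $z\to\infty$.
\end{proof}

\section{Examples of sequences of Bell type}

We use the well-known polynomial form of Touchard's congruence,
\begin{equation}\label{eq:poly}
T_{n+p}(X)\equiv T_{n+1}(X)+X^pT_n(X)\pmod p.
\end{equation}
To see it, let a $p$-cycle act on the partitions of a set of $n+p$ points. In a fixed partition, the $p$ moved points either lie in one block or are all singletons. These two cases give the two terms, and all other orbits have size $p$.

\begin{proof}[Proof of Proposition~\ref{prop:examples}]
Let $p$ be large. Then $a_k$ modulo $p$ extends to a nonzero function $\bar a:\Z\to\F_p$ of period $p-1$. Write $\bar a(k)=\sum_{c\in\F_p^\times}w_cc^k$ with $w_c\in\F_p$. Given $b\in\Z$, define
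$$f(n)=\sum_{k=1}^n\stir nk\bar a(b-n+k)=\sum_{c\in\F_p^\times}w_cc^{b-n}T_n(c)\qquad(n\ge1).$$
If $n\equiv b\pmod{p-1}$, then $f(n)\equiv u_n\pmod p$. By~\eqref{eq:poly} and $c^p=c$, each sequence $c^{-n}T_n(c)$ satisfies the recurrence defining $\V_p$. So $f$ extends to an element of $\V_p$.

Finally, let $n\ge1$ be least with $\bar a(b-n+1)\ne0$. Only the term $k=1$ then contributes to $f(n)$, so $f(n)\ne0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:examples}]
For (i), take $a_k=c^k$.

For (ii), a topology on a finite set is equivalent to a preorder, that is, to a partition together with a partial order on its blocks. The number of topologies on $n$ points is therefore $\sum_k\stir nka_k$, where $a_k$ counts the partial orders on $k$ labelled points. The congruence $a_{k+p-1}\equiv a_k\pmod p$ for $k\ge1$ is due to Borevich~\cite{borevich}; see also~\cite{kizmaz}. It can be seen in the same way as~\eqref{eq:poly}. In a partial order on $k+p-1$ points fixed by a $p$-cycle, the moved points form an antichain, and they all have the same relations to the other points. Contracting them to one point gives a bijection with the partial orders on $k$ points.

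For (iii), adding an integer only changes $w$ in Definition~\ref{def:type}.
\end{proof}

\end{document}
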